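# A short proof of the optimal decay rate for the wave equation with a damped hyperbolic boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parada and Vanspranghe proved that, under the geometric control condition, classical solutions of the wave equation with a damped dynamic Wentzell boundary condition have energy $o(1/t)$. Their proof rests on a microlocal analysis near the boundary. We replace that analysis by Rellich's identity and estimates for the Poisson equation. We also give a short proof that the rate is sharp, valid in balls of every dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain with outward normal $\nu$. Its boundary is $\Gamma=\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ and $\Gamma_1$ are closed and disjoint, $\Gamma_0\ne\emptyset$, and $\Gamma_1$ may be empty. Consider

$$
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\Omega,\\
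\partial_t^2u+\partial_tu-\Delta_\Gamma u+\partial_\nu u=0&\text{on }\Gamma_0,\\
u=0&\text{on }\Gamma_1,
\end{cases}
\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\tag{1}
$$

We write $\|\cdot\|$ and $\|\cdot\|_{\Gamma_0}$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma_0)$, and similarly for inner products. The energy is

$$
E(t)=\tfrac12\big(\|\nabla u\|^2+\|\partial_tu\|^2+\|\nabla_\Gamma u\|_{\Gamma_0}^2+\|\partial_tu\|_{\Gamma_0}^2\big).
$$

Classical solutions are those with $(u_0,u_1)\in D\times V$, where

$$
\begin{aligned}
V&=\{u\in H^1(\Omega): u|_{\Gamma_0}\in H^1(\Gamma_0),\ u|_{\Gamma_1}=0\},\\
D&=\{u\in H^2(\Omega): u|_{\Gamma_0}\in H^2(\Gamma_0),\ u|_{\Gamma_1}=0\}.
\end{aligned}
$$

For such data put

$$
E_1=\tfrac12\big(\|\nabla u_0\|^2+\|\Delta u_0\|^2+\|\Delta_\Gamma u_0\|_{\Gamma_0}^2+\|u_1\|_{H^1(\Omega)}^2+\|u_1\|_{H^1(\Gamma_0)}^2\big).
$$

The geometric hypothesis is that of [PV, Assumption 1.1].

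**(GCC)** No generalized bicharacteristic of $\partial_t^2-\Delta$ has contact of infinite order with the boundary, and there is $T>0$ such that each of them meets $\Gamma_0\times(0,T)$ at a nondiffractive point.

**Theorem 1.** *Assume (GCC). There is $C>0$ such that, for all $(u_0,u_1)\in D\times V$,*
$$
E(t)\le \frac{C E_1}{1+t}\quad(t\ge0),\qquad\text{and}\qquad E(t)=o(1/t)\quad(t\to\infty).
$$

**Theorem 2.** *Let $\Omega$ be a ball and $\Gamma_0=\Gamma$. For every positive function $\rho$ with $\rho(t)\to\infty$ as $t\to\infty$, there are data in $D\times V$ such that $\limsup_{t\to\infty}\rho(t)\,tE(t)=\infty$.*

### Previous results

Buffe [B] proved logarithmic decay without geometric assumptions when $\Gamma_1=\emptyset$. Li, Liang and Xiao stated the rate $1/t$ under multiplier conditions on the domain; see [PV, §1.2], which also raises an objection to their proof. Vanspranghe [V] obtained this rate under multiplier conditions for a different problem, with the damping on $\Gamma_1$.

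Theorem 1 is the main result of Parada and Vanspranghe [PV, Theorems 1.2 and 3.1]. To my knowledge, theirs is the only previous proof. They also proved Theorem 2 for the disk with $\rho(t)=t^\varepsilon$ [PV, Theorem 1.3].

### What is new

The main contribution is a simpler proof of Theorem 1. I keep the outline of [PV]: argue by contradiction with quasimodes, subtract a lifting of their boundary values, and apply Dirichlet observability to the remainder. I also use the same two substantial external results, due to Bardos–Lebeau–Rauch and Borichev–Tomilov. Neither concerns the Wentzell condition. No result of [PV] is assumed.

The two central arguments of [PV] are replaced as follows.

1. **The Neumann trace.** The main difficulty is to show that the normal derivative of a quasimode tends to zero. In [PV, §§2.1.2 and 3.2.2, Appendix A] this requires normal geodesic charts, a pseudodifferential splitting into high and low tangential frequencies, and a microlocal Gårding inequality. Here it follows from Rellich's inequality applied to tangential derivatives, and one integration by parts on $\Gamma_0$.
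2. **The lifting.** In [PV, §3.2.3] the boundary values are lifted by a damped Helmholtz problem, for which Dirichlet-to-Neumann bounds uniform in the frequency must be proved. Here the Poisson equation suffices.

The proof of Theorem 2 uses undamped radial modes and the same Rellich inequality. It replaces the asymptotic analysis of complex roots of a Bessel equation in [PV, §3.3], and gives a stronger conclusion.

## 2. Classical tools

Functions are complex-valued. For $\lambda\in\mathbb R$ put $L=\Delta+\lambda^2$. Constants implicit in $\lesssim$ depend only on $\Omega$ and $\Gamma_0$. We use the trace theorem and standard elliptic regularity [LM] freely.

**The Borichev–Tomilov theorem** [BT, Theorem 2.4]. Let $G$ generate a bounded $C_0$-semigroup on a Hilbert space. Suppose that $G$ has no spectrum on $i\mathbb R$ and that $\|(i\lambda-G)^{-1}\|=O(\lambda^2)$ as $|\lambda|\to\infty$. Then $\|e^{tG}G^{-1}\|=O(t^{-1/2})$, and $\|e^{tG}U\|=o(t^{-1/2})$ for every $U\in\operatorname{dom}G$.

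**Dirichlet observability** [BLR, Theorem 3.8]. Under (GCC) there is $T>0$ such that every finite-energy solution of $\partial_t^2y=\Delta y$ with $y|_\Gamma=0$ satisfies
$$
\|\nabla y(0)\|+\|\partial_ty(0)\|\lesssim\|\partial_\nu y\|_{L^2(\Gamma_0\times(0,T))}.
$$
We use this in its usual stationary form, the Hautus test (see [BZ, M]):
$$
\|\nabla w\|+|\lambda|\,\|w\|\lesssim\|Lw\|+\|\partial_\nu w\|_{\Gamma_0},
\qquad w\in H^2(\Omega)\cap H_0^1(\Omega),\ \lambda\in\mathbb R.
\tag{2}
$$
To obtain (2), take $y$ with initial data $(w,i\lambda w)$. Then $y-e^{i\lambda t}w$ solves the Dirichlet wave equation with zero initial data and source $e^{i\lambda t}Lw$. The normal derivative of such a solution is bounded in $L^2(\Gamma\times(0,T))$ by a constant times the $L^1(0,T;L^2(\Omega))$ norm of its source [LLT, Theorem 2.1]. This gives (2), which is our only use of (GCC).

**Lemma 3.** *Let $\lambda\in\mathbb R$, and let $y\in H^2(\Omega)$ vanish on $\Gamma_1$. Then*
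$$
\|\partial_\nu y\|_{\Gamma_0}\lesssim\|Ly\|+\|\nabla y\|+|\lambda|\,\|y\|+\|\nabla_\Gamma y\|_{\Gamma_0},
\tag{3}
$$
$$
\|y\|\lesssim\|\Delta y\|+\|y\|_{\Gamma_0},\qquad
\|\nabla y\|+\|\partial_\nu y\|_{\Gamma_0}\lesssim\|\Delta y\|+\|y\|_{H^1(\Gamma_0)}.
\tag{4}
$$
*If $w\in H^3(\Omega)\cap H_0^1(\Omega)$, then*
$$
\|\nabla_\Gamma\partial_\nu w\|_{\Gamma_0}\lesssim\|\nabla Lw\|+\|w\|_{H^2(\Omega)}+|\lambda|\,\|\nabla w\|.
\tag{5}
$$

Inequality (3) is Rellich's inequality. Bounds like (5) for Dirichlet eigenfunctions appear in Hassell–Tao [HT].

*Proof.* For a smooth real vector field $q$ on $\overline\Omega$, the divergence theorem gives Rellich's identity
$$
\begin{aligned}
&\int_\Gamma 2\operatorname{Re}\big(\partial_\nu y\ \overline{q\cdot\nabla y}\big)+(q\cdot\nu)\big(\lambda^2|y|^2-|\nabla y|^2\big)\\
&\quad=\int_\Omega2\operatorname{Re}\Big(Ly\ \overline{q\cdot\nabla y}+\sum_{j,k}\partial_jq_k\,\partial_jy\,\overline{\partial_ky}\Big)+(\operatorname{div}q)\big(\lambda^2|y|^2-|\nabla y|^2\big).
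\end{aligned}
$$
Fix $q$ with $q=\nu$ on $\Gamma$. The boundary integrand becomes $|\partial_\nu y|^2+\lambda^2|y|^2-|\nabla_\Gamma y|^2$, and (3) follows by Cauchy–Schwarz.

For (4), let $\varphi\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $\Delta\varphi=y$. Then $\|\varphi\|_{H^2(\Omega)}\lesssim\|y\|$, and Green's formula gives
$$
\|y\|^2=\langle\Delta y,\varphi\rangle+\langle y,\partial_\nu\varphi\rangle_{\Gamma_0}\lesssim\big(\|\Delta y\|+\|y\|_{\Gamma_0}\big)\|y\|.
$$
The bound on $\nabla y$ is the usual $H^1$ estimate for the Dirichlet problem. The bound on $\partial_\nu y$ then follows from (3) with $\lambda=0$.

For (5), put $N=q\cdot\nabla$ and $X_j=\partial_j-q_jN$ for $1\le j\le d$. On $\Gamma$, the operator $N$ is $\partial_\nu$ and the $X_j$ are the components of $\nabla_\Gamma$. Hence $X_jw\in H^2(\Omega)\cap H_0^1(\Omega)$, and
$$
LX_jw=X_jLw+[\Delta,X_j]w\ \text{ in }\Omega,\qquad
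(\nabla_\Gamma\partial_\nu w)_j=\partial_\nu X_jw+[X_j,N]w\ \text{ on }\Gamma.
$$
The two commutators are differential operators independent of $\lambda$, of orders at most two and one. Thus $\|[\Delta,X_j]w\|+\|[X_j,N]w\|_{\Gamma_0}\lesssim\|w\|_{H^2(\Omega)}$. Applying (3) to $y=X_jw$ gives (5). ∎

## 3. The semigroup

This setting is standard; compare [PV, §2.2] and [V]. Let $H=L^2(\Omega)\times L^2(\Gamma_0)$. The map $u\mapsto(u,u|_{\Gamma_0})$ embeds $V$ densely and compactly in $H$. The closed form
$$
a(u,v)=\langle\nabla u,\nabla v\rangle+\langle\nabla_\Gamma u,\nabla_\Gamma v\rangle_{\Gamma_0},\qquad u,v\in V,
$$
therefore defines a nonnegative self-adjoint operator $A$ on $H$ with compact resolvent. It is given by
$$
\operatorname{dom}A=D,\qquad Au=(-\Delta u,\ \partial_\nu u-\Delta_\Gamma u).
$$
Indeed, Green's formula gives $D\subset\operatorname{dom}A$. Conversely, suppose $Au=(f,e)\in H$. Then $-\Delta u=f$, so $\partial_\nu u\in H^{-1/2}(\Gamma)$, and $-\Delta_\Gamma u=e-\partial_\nu u$ on $\Gamma_0$. Elliptic regularity gives, in turn, $u|_\Gamma\in H^{3/2}(\Gamma)$, $u\in H^2(\Omega)$ and $u|_{\Gamma_0}\in H^2(\Gamma_0)$.

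The kernel of $A$ consists of the constants if $\Gamma_1=\emptyset$, and is trivial otherwise. Write $[u]$ for the class of $u$ modulo $\ker A$. By Poincaré's inequality,
$$
\mathcal H=(V/\ker A)\times H,\qquad \|([u],v)\|_{\mathcal H}^2=a(u,u)+\|v\|_H^2,
$$
is a Hilbert space. With $Q(f,e)=(0,e)$, define
$$
G([u],v)=([v],\,-Au-Qv),\qquad \operatorname{dom}G=(D/\ker A)\times V.
$$
For $U=([u],v)\in\operatorname{dom}G$ we have
$$
\operatorname{Re}\langle GU,U\rangle_{\mathcal H}=-\|v\|_{\Gamma_0}^2.
\tag{6}
$$
The equation $(1-G)U=([p],F)$ is solved by $u=(A+Q+1)^{-1}(F+p+Qp)$ and $v=u-p$. By the Lumer–Phillips theorem, $G$ generates a contraction semigroup. Its orbits are $U(t)=([u(t)],\partial_tu(t))$, where $u$ solves (1), and $\|U(t)\|_{\mathcal H}^2=2E(t)$. The graph norm of $G$ controls $\|Au\|_H+\|v\|_V$, so $G$ has compact resolvent.

## 4. Proof of Theorem 1

**Proposition 4.** *If (2) holds, then $G$ has no spectrum on $i\mathbb R$, and $\|(i\lambda-G)^{-1}\|_{\mathcal L(\mathcal H)}=O(\lambda^2)$ as $|\lambda|\to\infty$.*

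*Proof.* The spectrum consists of eigenvalues. Suppose $G([u],v)=i\lambda([u],v)$ with $\lambda\in\mathbb R$. By (6), $v$ vanishes on $\Gamma$. From $[v]=i\lambda[u]$ and $Au=-i\lambda v$ we get $v\in D$ and $Av=\lambda^2v$. This means that $Lv=0$ in $\Omega$ and $\partial_\nu v=0$ on $\Gamma_0$. By (2), $v=0$. Hence $Au=0$ and $[u]=0$.

Now suppose that the resolvent bound fails. Then there are sequences $|\lambda|\to\infty$ and $U=([u],v)\in\operatorname{dom}G$, whose index we omit, such that
$$
\|U\|_{\mathcal H}=1,\qquad \|(i\lambda-G)U\|_{\mathcal H}=o(\lambda^{-2}).
$$
By complex conjugation we may assume $\lambda>0$. Write $(i\lambda-G)U=([p],(f,e))$, so that
$$
\begin{aligned}
i\lambda u-v&=p&&\text{in }V,\\
i\lambda v-\Delta u&=f&&\text{in }\Omega,\\
(i\lambda+1)v+\partial_\nu u-\Delta_\Gamma u&=e&&\text{on }\Gamma_0,
\end{aligned}
\tag{7}
$$
with $\|p\|_V+\|f\|+\|e\|_{\Gamma_0}=o(\lambda^{-2})$. When $\Gamma_1=\emptyset$, we have chosen $p$ with mean zero on $\Omega$, and then the representative $u$ for which the first equation holds exactly.

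**Step 1. The boundary values are small.** By (6), $\|v\|_{\Gamma_0}^2=\operatorname{Re}\langle(i\lambda-G)U,U\rangle_{\mathcal H}=o(\lambda^{-2})$. With the first and third equations of (7), this gives
$$
\|v\|_{\Gamma_0}=o(\lambda^{-1}),\qquad
\|u\|_{\Gamma_0}=o(\lambda^{-2}),\qquad
\|\partial_\nu u-\Delta_\Gamma u\|_{\Gamma_0}=o(1).
\tag{8}
$$
The first two equations give $\lambda\|u\|=O(1)$ and $Lu=-i\lambda p-f$. So (3) yields $\|\partial_\nu u\|_{\Gamma_0}=O(1)$, and then $\|\Delta_\Gamma u\|_{\Gamma_0}=O(1)$ by (8). Since $\Gamma_0$ has no boundary,
$$
\|\nabla_\Gamma u\|_{\Gamma_0}\le\|u\|_{\Gamma_0}^{1/2}\,\|\Delta_\Gamma u\|_{\Gamma_0}^{1/2}=o(\lambda^{-1}).
\tag{9}
$$

**Step 2. Removing the boundary values.** Let $w\in H_0^1(\Omega)$ solve
$$
\Delta w=i\lambda v.
$$
Since $v\in H^1(\Omega)$ and $\|v\|\le1$, we have $w\in H^3(\Omega)$ and $\|w\|_{H^2(\Omega)}=O(\lambda)$. The difference $z=u-w$ satisfies $\Delta z=-f$ in $\Omega$ and $z=u$ on $\Gamma$. By (4), (8) and (9),
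$$
\|z\|=o(\lambda^{-2}),\qquad \|\nabla z\|+\|\partial_\nu z\|_{\Gamma_0}=o(\lambda^{-1}).
\tag{10}
$$
In particular $\|\nabla w\|=O(1)$. Moreover $Lw=i\lambda v+\lambda^2(u-z)=-i\lambda p-\lambda^2z$, so
$$
\|Lw\|=o(1),\qquad \|\nabla Lw\|=o(\lambda).
\tag{11}
$$

**Step 3. The Neumann trace is small.** Let $\psi=\partial_\nu w|_{\Gamma_0}$. Inserting the bounds of Step 2 into (5) gives $\|\nabla_\Gamma\psi\|_{\Gamma_0}=O(\lambda)$. By (8) and (10), $\|\psi-\Delta_\Gamma u\|_{\Gamma_0}=o(1)$. Integrating by parts on $\Gamma_0$ and using (9), we find
$$
\|\psi\|_{\Gamma_0}^2
=\langle\psi-\Delta_\Gamma u,\psi\rangle_{\Gamma_0}-\langle\nabla_\Gamma u,\nabla_\Gamma\psi\rangle_{\Gamma_0}
\le o(1)\,\|\psi\|_{\Gamma_0}+o(\lambda^{-1})\,O(\lambda).
$$
Hence $\|\psi\|_{\Gamma_0}\to0$.

Now (2) and (11) give $\|\nabla w\|+\lambda\|w\|\to0$. By (10), $\|\nabla u\|+\lambda\|u\|\to0$, and then $\|v\|\to0$ by (7). The boundary terms of $\|U\|_{\mathcal H}$ tend to zero by (8) and (9). This contradicts $\|U\|_{\mathcal H}=1$. ∎

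*Proof of Theorem 1.* Let $U_0=([u_0],u_1)\in\operatorname{dom}G$. Proposition 4 and the Borichev–Tomilov theorem give $\|e^{tG}G^{-1}\|_{\mathcal L(\mathcal H)}\lesssim(1+t)^{-1/2}$ and $E(t)=o(1/t)$. The first bound implies
$$
(1+t)E(t)\lesssim\|GU_0\|_{\mathcal H}^2
=a(u_1,u_1)+\|\Delta u_0\|^2+\|\partial_\nu u_0-\Delta_\Gamma u_0+u_1\|_{\Gamma_0}^2 .
$$
The spectrum of $\Delta_\Gamma$ is discrete, so $\|\nabla_\Gamma u_0\|_{\Gamma_0}\lesssim\|\Delta_\Gamma u_0\|_{\Gamma_0}$. Thus (3) with $\lambda=0$ gives $\|\partial_\nu u_0\|_{\Gamma_0}^2\lesssim E_1$, and therefore $(1+t)E(t)\lesssim E_1$. ∎

## 5. Proof of Theorem 2

We use the principle that an undamped mode which is small where the damping acts forces slow decay; see [C, §5] for a resolvent version.

The rotation-invariant elements of $H$ form an infinite-dimensional closed subspace that reduces $A$. So there are radial functions $\phi$ with $A\phi=\lambda^2\phi$ and $\|\phi\|_H=1$, for a sequence $\lambda\to+\infty$. They satisfy $L\phi=0$ and $\|\nabla\phi\|=\lambda$. On $\Gamma_0$ they satisfy $\nabla_\Gamma\phi=0$ and $\partial_\nu\phi=\lambda^2\phi$. Hence (3) gives a constant $K>0$, independent of $\lambda$, such that
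$$
\|\phi\|_{\Gamma_0}\le K/\lambda .
$$

Put $\Phi=([\phi/\lambda],i\phi)$. Then $\|\Phi\|_{\mathcal H}^2=2$ and $\|G\Phi\|_{\mathcal H}=O(\lambda)$. Write $e^{tG}\Phi=([u(t)],v(t))$ and set
$$
c(t)=e^{-i\lambda t}\langle e^{tG}\Phi,\Phi\rangle_{\mathcal H}
=e^{-i\lambda t}\big(\lambda^{-1}a(u,\phi)-i\langle v,\phi\rangle_H\big).
$$
Differentiating and using $a(v,\phi)=\lambda^2\langle v,\phi\rangle_H$, we get $c'(t)=ie^{-i\lambda t}\langle v(t),\phi\rangle_{\Gamma_0}$. By (6), $\int_0^\infty\|v\|_{\Gamma_0}^2\,dt\le1$. Since $c(0)=2$, Cauchy–Schwarz gives
$$
|c(t)-2|\le K\sqrt t/\lambda .
$$
At $t_\lambda=\lambda^2/K^2$ we therefore have $|c(t_\lambda)|\ge1$, and so $\|e^{t_\lambda G}\Phi\|_{\mathcal H}\ge1/\sqrt2$. With the graph norm on $\operatorname{dom}G$, this shows that
$$
\|e^{t_\lambda G}\|_{\operatorname{dom}G\to\mathcal H}\gtrsim\lambda^{-1}\gtrsim t_\lambda^{-1/2}.
$$
The operators $(\rho(t_\lambda)t_\lambda)^{1/2}e^{t_\lambda G}:\operatorname{dom}G\to\mathcal H$ thus have unbounded norms. By the uniform boundedness principle, they are unbounded on some $U_0\in\operatorname{dom}G$, which is the claim. Taking the real or the imaginary part of $U_0$ gives real data with the same property. ∎
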